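\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\Sh}{B_i/(\mathrm{sim})}

\begin{document}

\title{The Curvature of a Shape Space from its Explicit Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 58B20, 58D15}
\keywords{Shape space, Sobolev metric, Grassmannian, sectional curvature}

\begin{abstract}
Younes, Michor, Shah and Mumford identified spaces of plane curves,
carrying a Sobolev metric of order one, with open parts of classical
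manifolds. They deduced that closed curves modulo similitudes and
reparametrizations form a space of non-negative sectional curvature.
We give a self-contained proof which computes no curvature tensor and
uses neither symmetric spaces nor O'Neill's formula. It rests on the
triangle inequality for one integral of skew-symmetric matrices. As a
complement, we show that the curvature is strictly positive at curves
without infinitely flat points, and that it can vanish at other curves.
\end{abstract}

\maketitle

\section*{Introduction}

Riemannian metrics on spaces of plane curves are a standard tool for
comparing shapes; see \cite{MM,BBM} for surveys. Few of them have
geodesics that can be written down or curvature of a known sign. The
metric studied by Younes, Michor, Shah and Mumford in \cite{YMSM} has
both. Taking the square root of the velocity, as in Younes' earlier work
\cite{Y}, turns open curves into points of a sphere and closed curves
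into points of a Stiefel manifold. The shape space $\Sh$ of closed curves
is therefore a quotient of an open part of a Grassmannian, and it is
non-negatively curved. These are Theorems \ref{iso} and \ref{main} below.

The isometry takes a few lines, and we keep its original proof. Our
simplification concerns the curvature theorem. Its proof in
\cite[5.1--5.3]{YMSM} applies the curvature formula for symmetric spaces
to the Grassmannian, turns the resulting double bracket into a sum of
squares, and descends to the quotient by O'Neill's formula \cite{ON}.
Both general formulas have to be carried over to Fr\'echet manifolds with
weak metrics. Needham's extension to framed space curves \cite{N} also
starts from a Grassmannian and applies O'Neill's formula. We know of no
other proof.

We replace these three steps by one estimate. The horizontal geodesics
through a point $z$ are the paths $e^{tA}z$, for certain skew-symmetric
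$A$ of finite rank. The derivative of $e^{tA}$ in a direction $B$ is an
integral of rotated copies of $B$, so its norm is at most $t\|B\|$.
Hence geodesics leaving a given shape separate no faster than straight
lines, and this forces the curvature to be non-negative. The estimate
takes place in a Euclidean space of dimension at most six.

The ingredients are classical. For the geodesics of Grassmannians see
\cite{EAS,AL}, and for the differential of their exponential map see
\cite{ALR}. That geodesics stay horizontal is the conservation of
momentum used in \cite{MM,YMSM}. Bhatia \cite{Bh} obtains the
non-positive curvature of the positive definite matrices from the
opposite inequality, for exponentials of symmetric matrices; our argument
is the skew-symmetric counterpart. That lower curvature bounds pass
easily to quotients once they are phrased as comparisons of lengths is
familiar from Alexandrov geometry \cite{BGP}. What we add is the
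observation that these ideas apply directly to shape space.

After fixing notation, we recall the square root mapping for parametrized
curves and then for shapes. We next construct the horizontal geodesics
and prove the curvature theorem. The same geodesics also yield the exact
value of the curvature and a criterion for strict positivity. The
appendix verifies that $\Sh$ has charts, a smooth metric and a
Levi-Civita connection, facts which the statement of the theorem
presupposes. No result of \cite{YMSM} is assumed.

\section{Curves and Shapes}

We identify the plane with $\C$ and write
$a\cdot b=\operatorname{Re}(\bar ab)$ and $S^1=\R/2\pi\mathbb Z$.
Let $\Imm_\op$ be the space of smooth immersions $c:[0,2\pi]\to\C$. Let
$\Imm_\ev$ and $\Imm_\od$ be the spaces of smooth immersions $S^1\to\C$
of even and of odd rotation index. For a curve $c$ put
$ds=|c_\theta|\,d\theta$ and $D_s=|c_\theta|^{-1}\partial_\theta$, and
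denote its length by $\ell(c)$ and its curvature by $\kappa$. The metric,
on curves modulo translations, is
\[
G_c(h,h)=\frac1{2\ell(c)}\int|D_sh|^2\,ds .
\]
The factor $\frac12$ is the normalization used in the proof of
\cite[2.2]{YMSM}. It affects neither the geodesics nor the sign of the
curvature.

The metric is invariant under orientation preserving reparametrizations
and under the group `sim' generated by translations, rotations and
scalings. Quotients carry the quotient metric: a tangent vector has the
length of its lift orthogonal to the orbit. Since
$G_c(c,h)=d\ell(h)/2\ell(c)$, the hypersurface $\ell=1$ is orthogonal to
the scaling orbits, so dividing by scalings amounts to imposing $\ell=1$.

The \emph{shape space} $\Sh$ is the quotient of $\Imm_\ev\cup\Imm_\od$ by
reparametrizations and sim. Circles, simply or multiply covered, have a
one-dimensional isotropy group. They are singular points, at which
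sectional curvature is not defined (compare \cite[5.6]{YMSM}). At a curve
with a finite symmetry group, curvature is taken in an orbifold chart.

\section{The Square Root Mapping for Parametrized Curves}

\subsection{The mapping}
Let $V_\op=C^\infty([0,2\pi],\R)$. Let $V_\ev$ and $V_\od$ consist of the
smooth real functions on $\R$ with $f(\theta+2\pi)=f(\theta)$ and
$f(\theta+2\pi)=-f(\theta)$ respectively. Each of these spaces $V$
carries the inner product of $L^2[0,2\pi]$. We write an element of $V^2$
as $z=(e,f)=e+if$ and put
\[
\Phi(z)(\theta)=\frac12\int_0^\theta z^2 .
\]
Let $\mathbf S\subset V_\op^2$ be the sphere $\|z\|^2=2$, and let
$\St=\St(2,V)\subset V^2$ be the Stiefel manifold of orthonormal pairs.
Their quotients by the rotations $z\mapsto e^{i\lambda}z$ are the complex
projective space $\mathbf{CP}$ and the Grassmannian $\mathbf{Gr}(2,V)$ of
oriented planes. (Forgetting the orientation would identify a curve with
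its mirror image.) A superscript $0$ denotes the open part where $z$
vanishes nowhere.

\begin{thm}[\cite{Y,YMSM}]\label{iso}
For $*=\ev,\od$, the mapping $\Phi$ gives isometric two-fold coverings
\[
\mathbf S^0\to\Imm_\op/(\mathrm{transl,scal}),\qquad
\St^0(2,V_*)\to\Imm_*/(\mathrm{transl,scal}),
\]
and isometries $\mathbf{CP}^0\cong\Imm_\op/(\mathrm{sim})$ and
$\mathbf{Gr}^0(2,V_*)\cong\Imm_*/(\mathrm{sim})$.
\end{thm}

\begin{proof}
If $c_\theta=re^{i\alpha}$ with $r>0$, the equation $z^2=2c_\theta$ has
exactly two smooth solutions, $z=\pm\sqrt{2r}\,e^{i\alpha/2}$. Locally
they depend smoothly on $c$. We have
\[
2\ell(c)=\|e\|^2+\|f\|^2,\qquad
2\big(c(2\pi)-c(0)\big)=\|e\|^2-\|f\|^2+2i\langle e,f\rangle .
\]
So $\ell(c)=1$ means $\|z\|^2=2$, and the endpoints of $c$ then agree
exactly when $e,f$ are orthonormal. The velocity is periodic exactly when
$z$ is periodic or antiperiodic, and rotation index $n$ gives
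$z(\theta+2\pi)=(-1)^nz(\theta)$. This proves the covering statements.

A variation $u$ of $z$ produces a variation $h$ of $c$ with
$h_\theta=zu$. When $\ell(c)=1$,
\[
G_c(h,h)=\int\frac{|h_\theta|^2}{2|c_\theta|}\,d\theta
=\int\frac{|zu|^2}{|z|^2}\,d\theta=\|u\|^2 .
\]
Finally $\Phi(e^{i\lambda}z)=e^{2i\lambda}\Phi(z)$, and $z\mapsto-z$ is
one of the rotations. This gives the last two isometries.
\end{proof}

\section{The Square Root Mapping for Shapes}

\subsection{Horizontal vectors}
From now on $V$ is $V_\ev$ or $V_\od$. We also regard $u\in V^2$ as a
linear map $\R^2\to V$, that is, as a matrix with two columns, with
transpose $u^T:V\to\R^2$. All norms of matrices and operators are
Hilbert--Schmidt norms; on $V^2$ this is the norm already in use. Thus
$\St=\{z:z^Tz=1\}$, and $u$ is tangent to $\St$ at $z$ when $z^Tu$ is
skew-symmetric.

Reparametrizing $\Phi(z)$ by $\varphi$ corresponds to replacing $z$ by
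$\sqrt{\varphi_\theta}\,(z\circ\varphi)$. These maps and the rotations
generate a group $\Gamma$ of linear isometries of $V^2$. By Theorem
\ref{iso}, the even and odd parts of $\Sh$ are the two spaces
$\St^0/\Gamma$. Let $\pi:\St^0\to\St^0/\Gamma$ be the projection.

The infinitesimal generators of $\Gamma$ are the operators
\[
\xi u=bu_\theta+\tfrac12b_\theta u+i\lambda u,
\qquad b\in C^\infty(S^1,\R),\quad\lambda\in\R .
\]
The vectors $\xi z$ are called \emph{vertical}, and the tangent vectors
orthogonal to all of them \emph{horizontal}. Integration by parts gives
\[
\langle\xi z,u\rangle
=\tfrac12\int b\,(z_\theta\cdot u-z\cdot u_\theta)\,d\theta
+\lambda\langle iz,u\rangle ,
\]
and $\langle iz,u\rangle=0$ says that $z^Tu$ is symmetric. Hence
$u\in V^2$ is horizontal at $z$ if and only if
\begin{equation}\label{hor}
z^Tu=0\qquad\text{and}\qquad z\cdot u_\theta-z_\theta\cdot u=0 .
\end{equation}

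The next statement says that the quotient is a Riemannian submersion in
the usual sense. It is checked in the appendix.

\begin{prop}\label{structure}
Away from circles, $\St^0/\Gamma$ has smooth orbifold charts, and the
orthogonal projection $P_z$ of $V^2$ onto the horizontal space exists and
is smooth in $z$. The quotient metric, given by $|T\pi.u|=\|P_zu\|$ for
$u\in T_z\St$, has a Levi-Civita connection. A horizontal path with
$P_zz_{tt}=0$ projects to a geodesic.
\end{prop}

Put $Q_z=1-zz^T$. Then $u\mapsto Q_zu$ is the orthogonal projection onto
$\{u:z^Tu=0\}$, a space which contains the horizontal one. Therefore
\begin{equation}\label{short}
|T\pi.u|\le\|Q_zu\|\qquad\text{for }u\in T_z\St .
\end{equation}

\section{Construction of Horizontal Geodesics}

Fix $z\in\St^0$ such that $\Phi(z)$ is not a circle. To a horizontal
vector $x$ at $z$ we attach the skew-symmetric operator
\[
A_x=xz^T-zx^T
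\]
on $V$. It preserves the span of the columns of $z$ and $x$ and vanishes
on the orthogonal complement, so $e^{tA_x}$ is an ordinary rotation
matrix. From $z^Tz=1$ and $z^Tx=0$ we get
\begin{equation}\label{A}
A_xz=x,\qquad A_xx=-z\,x^Tx,\qquad \|A_x\|^2=2\|x\|^2 .
\end{equation}

\begin{prop}\label{geod}
The path $z(t)=e^{tA_x}z$ in $\St$ is horizontal and has initial velocity
$x$. For small $|t|$ it projects to a geodesic of $\Sh$.
\end{prop}

\begin{proof}
By \eqref{A}, $z_t=e^{tA_x}x$ and $z_{tt}=-z(t)M$, where $M=x^Tx$ is a
symmetric $2\times2$ matrix. Thus $z(t)^Tz_t=z^Tx=0$, and along the path
\[
\partial_t(z\cdot z_{t\theta}-z_\theta\cdot z_t)
=-z\cdot(z_\theta M)+z_\theta\cdot(zM)=0 .
\]
So both conditions \eqref{hor} persist. The acceleration $-z(t)M$ is
annihilated by $Q_{z(t)}$, hence by $P_{z(t)}$. For small $|t|$ the path
stays in $\St^0$ and away from circles.
\end{proof}

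If $x=(\delta e,\delta f)$ has orthogonal columns, as can be arranged by
a rotation, then $e$ and $f$ each run along a great circle, with speeds
$\|\delta e\|$ and $\|\delta f\|$. These are the explicit geodesics of
\cite[Section 4]{YMSM}.

\section{Sectional Curvature of Shape Space}

Let $x,y$ be orthonormal horizontal vectors at $z$. We turn the initial
velocity of $z(t)=e^{tA_x}z$ towards $y$, and call the resulting
variation field
\[
Y(t)=\partial_\varepsilon\big|_{\varepsilon=0}\;
e^{tA_{x+\varepsilon y}}z .
\]
Only the span of the six columns of $z,x,y$ is involved.

\begin{lem}\label{key}
For $t\ge0$ we have $\|Q_{z(t)}Y(t)\|\le t$.
\end{lem}

\begin{proof}
Write a skew-symmetric matrix $C$ in blocks with respect to the range of
$z$ and its orthogonal complement. Both off-diagonal blocks have norm
$\|Q_zCz\|$, so
\[
\|Q_zCz\|\le\|C\|/\sqrt2 .
\]
Now $Y_t=A_xY+A_yz(t)$ and $Y(0)=0$. Variation of constants gives
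\[
Y(t)=e^{tA_x}\int_0^tC(\tau)z\,d\tau,\qquad
C(\tau)=e^{-\tau A_x}A_y\,e^{\tau A_x}.
\]
Each $C(\tau)$ is skew-symmetric, of norm $\|A_y\|=\sqrt2$. Since
$Q_{z(t)}e^{tA_x}=e^{tA_x}Q_z$, we conclude that
\[
\|Q_{z(t)}Y(t)\|\le\int_0^t\|Q_zC(\tau)z\|\,d\tau\le t.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[5.3]{YMSM}}]\label{main}
The shape space $\Sh$ has non-negative sectional curvature.
\end{thm}

\begin{proof}
Every tangent $2$-plane at $\pi(z)$ is spanned by the images
$\bar x,\bar y$ of a pair $x,y$ as above. Let
$k=\langle R(\bar y,\bar x)\bar x,\bar y\rangle$ be its curvature. By
Proposition \ref{geod}, $J=T\pi.Y$ is the variation field of a family of
geodesics around $\gamma(t)=\pi(z(t))$. Hence
$J''=-R(J,\gamma_t)\gamma_t$, where primes are covariant derivatives.
At $t=0$ we therefore have
\[
J=0,\qquad J'=\bar y,\qquad J''=0,\qquad J'''=-R(\bar y,\bar x)\bar x .
\]
Leibniz' rule now gives the classical expansion
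\begin{equation}\label{jac}
|J(t)|^2=t^2-\tfrac13k\,t^4+O(t^5).
\end{equation}
But $|J(t)|\le t$ for small $t\ge0$, by \eqref{short} and Lemma
\ref{key}. So $k\ge0$.
\end{proof}

\subsection{The value of the curvature}
The theorem is now proved. If the value of $k$ is wanted, it can also be
read off from \eqref{jac}. This avoids the computation of Lie brackets of
horizontal vector fields in \cite[5.6--5.7]{YMSM}.

\begin{prop}\label{value}
With $\omega=\langle ix,y\rangle$ and $\xi$ running over the non-zero
infinitesimal generators of $\Gamma$,
\[
k=\tfrac12\|xy^T-yx^T\|^2-\tfrac12\omega^2
+3\max_\xi\frac{\langle\xi x,y\rangle^2}{\|\xi z\|^2}
\;\ge\;\tfrac12\|xy^T-yx^T\|^2+\omega^2 .
\]
\end{prop}

\begin{proof}
By \eqref{A},
$z(t)=z+tx-\frac{t^2}2z\,x^Tx-\frac{t^3}6x\,x^Tx+O(t^4)$.
Differentiating with respect to $x$ in the direction $y$, and writing
$S=\frac12(x^Ty+y^Tx)$, we get
\begin{align*}
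Y(t)&=ty-t^2zS-\tfrac16t^3(y\,x^Tx+2xS)+O(t^4),\\
\|Y(t)\|^2&=t^2-\tfrac13t^4\big(\|xy^T\|^2-\|S\|^2\big)+O(t^5).
\end{align*}
Since $y$ is horizontal, the vertical part $Y-P_{z(t)}Y$ has the form
$t^2a+O(t^3)$, with $a$ vertical at $z$. Since $\xi z$ is orthogonal to
$y$ and to $zS$,
\[
\langle\xi z(t),Y(t)\rangle=t^2\langle\xi x,y\rangle+O(t^3).
\]
Thus $\langle\xi z,a\rangle=\langle\xi x,y\rangle$ for all $\xi$, and the
maximum in the statement equals $\|a\|^2$. Comparing
$|J|^2=\|Y\|^2-t^4\|a\|^2+O(t^5)$ with \eqref{jac} gives
\[
k=\|xy^T\|^2-\|S\|^2+3\|a\|^2 .
\]
The formula follows because
\[
\tfrac12\|xy^T-yx^T\|^2=\|xy^T\|^2-\tr\big((x^Ty)^2\big),\qquad
\tr\big((x^Ty)^2\big)=\|S\|^2-\tfrac12\omega^2 .
\]
For the inequality take $\xi=i$, so that $\|\xi z\|^2=2$.
\end{proof}

\begin{cor}
Let $c$ be a closed curve other than a circle. If $\kappa$ has no zero of
infinite order, then all sectional curvatures of $\Sh$ at $c$ are
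strictly positive. If $c$ contains two straight segments traversed in
opposite directions, then some sectional curvature at $c$ is zero.
\end{cor}

\begin{proof}
Suppose $k=0$, so that $xy^T=yx^T$. Then some linear combination $u$ of
$x$ and $y$ has rank one. Indeed, if $x$ has rank two, multiplying on the
right by $x(x^Tx)^{-1}$ shows that $y=xm$ for a $2\times2$ matrix $m$.
Then $x(m^T-m)x^T=0$, so $m$ is symmetric, and we take $u=y-\mu x$ for an
eigenvalue $\mu$ of $m$.

After a rotation $u=(w,0)$ with $w\ne0$, and \eqref{hor} gives $w\perp e$
and $ew_\theta=we_\theta$. If $\kappa=D_s\alpha$ has no zero of infinite
order, neither has $e=|z|\cos(\alpha/2)$. The zeros of $e$ are then
isolated, and on each complementary interval $w$ is a constant multiple
of $e$. The constants on the two sides of a zero agree, as one sees from
the first non-vanishing derivative of $e$ there. So $w$ is a multiple of
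$e$, a contradiction.

For the second claim, rotate $c$ so that $e=0$ on one segment and $f=0$
on the other. Choose unit vectors $w_1\perp f$ and $w_2\perp e$ in $V$,
supported inside the first and the second segment respectively. Then
$x=(w_1,0)$ and $y=(0,w_2)$ satisfy \eqref{hor}. They have disjoint
supports and $xy^T=0$, so every term in Proposition \ref{value} vanishes.
\end{proof}

\section{Appendix: The Riemannian Structure of $\Sh$}

We prove Proposition \ref{structure}. Calculus on Fr\'echet spaces is
that of \cite{KM}. We use the fact that composition of smooth maps and
inversion of diffeomorphisms of the circle are smooth operations
\cite[42.13, 43.1]{KM}.

\subsection{Charts}
By passing to arc length, each $z\in\St^0$ is obtained, uniquely and
smoothly, from a constant speed element $e^{i\alpha/2}/\sqrt\pi$ by a
reparametrization fixing $0$. The angle function satisfies the closure
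condition $\int e^{i\alpha}d\theta=0$. What remains of $\Gamma$ is a
two-dimensional torus, acting by
$\alpha\mapsto\alpha(\cdot+\sigma)+\beta$.

Fix an angle function $\alpha^0$ which is not that of a circle. The
functions $1,\alpha^0_\theta$ are linearly independent, so are
$\cos\alpha^0,\sin\alpha^0$, and the two pairs are orthogonal to each
other. Let $E\subset C^\infty(S^1,\R)$ be the orthogonal complement of
all four. We apply the implicit function theorem twice, each time with
two real unknowns and a parameter in $C^0(S^1)$. Up to a rotation, the
Jacobians are the Gram matrices of the two pairs.

First, for $\alpha$ near $\alpha^0$ there is a unique small
$(\sigma,\beta)$, smooth in $\alpha$, whose action makes
$\alpha-\alpha^0$ orthogonal to $1$ and $\alpha^0_\theta$. (The equations
are smooth in $\sigma$, since a change of variable moves the shift onto
$\alpha^0$.) Second, for such $\alpha$ the closure condition determines
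the components of $\alpha-\alpha^0$ along $\cos\alpha^0$ and
$\sin\alpha^0$ as smooth functions of its component in $E$.

So the action identifies an open set of $\St^0$ with the product of an
open set of $E$ and a neighborhood of the identity in $\Gamma$. The first
factor is the chart, and $\pi$ is the projection onto it. As the torus is
compact, a small enough chart is injective up to the finite isotropy
group of $\alpha^0$.

\subsection{The horizontal projection}
Put $Kb=bz_\theta+\frac12b_\theta z$. Its formal adjoint is
$K^*u=\frac12(z_\theta\cdot u-z\cdot u_\theta)$. If $Kb=0$, then
$(bc_\theta)_\theta=z\,Kb=0$. This forces $b=0$, because a closed
immersed curve does not lie in a line. Hence
\[
K^*K=-\tfrac14|z|^2\partial_\theta^2+\text{lower order terms}
\]
is an injective map $H^{j+2}(S^1)\to H^j(S^1)$ for every $j\ge0$. It is a
compact perturbation of the isomorphism
$\frac14|z|^2(1-\partial_\theta^2)$, so it is invertible, and its inverse
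is smooth in $z$ for every $j$. Thus $K(K^*K)^{-1}K^*$ is the orthogonal
projection of $V^2$ onto the range of $K$, and is smooth in $z$.

By \eqref{hor}, the horizontal space is the orthogonal complement of this
range and of the four-dimensional space $\{zm:m\in\R^{2\times2}\}$. These
two spaces meet only in $0$ unless $c$ is a circle. Indeed, if $Kb=zm$
then $m$ is skew-symmetric, since $Kb$ is tangent to $\St$. So
$Kb=i\lambda z$. Dividing by $z$ and separating real and imaginary parts
gives $(b|z|^2)_\theta=0$ and $b\alpha_\theta=2\lambda$. For
$\lambda\ne0$ this makes $\kappa=2\alpha_\theta/|z|^2$ constant.

Four Gram--Schmidt steps now produce $P_z$, smoothly in $z$. Its kernel
is the sum of the vertical space and the normal space $\{zm:m=m^T\}$ of
$\St$.

\subsection{The connection}
In the product coordinates above, the horizontal lift of $X\in E$ is
$L_zX=P_z(X,0)$. For vector fields $X,X'$ on the chart, with horizontal
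lifts $\tilde X,\tilde X'$, define
\[
\nabla_XX'=T\pi.P\,D_{\tilde X}\tilde X'
=D_XX'+T\pi.P\,(D_{\tilde X}L)X',
\]
where $D$ is the ordinary directional derivative. Since $\Gamma$ acts by
linear isometries, this depends only on $\pi(z)$. The last term is a
smooth Christoffel symbol.

This connection is metric, by the product rule for the inner product of
$V^2$. It is torsion free, because
$D_{\tilde X}\tilde X'-D_{\tilde X'}\tilde X=[\tilde X,\tilde X']$ is
tangent to $\St$ and projects to $[X,X']$. So it is the Levi-Civita
connection. Finally, a horizontal path $z(t)$ over $\gamma(t)$ satisfies
$z_t=L_z\gamma_t$. Differentiating gives
$\nabla_t\gamma_t=T\pi.P_zz_{tt}$, which proves the last assertion of
Proposition \ref{structure}.\qed

\end{document}
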